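\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\def\boD{{\mathcal D}}
\def\boE{{\mathcal E}}
\def\boF{{\mathcal F}}
\def\boI{{\mathcal I}}
\def\boK{{\mathcal K}}
\def\boS{{\mathcal S}}
\def\boW{{\mathcal W}}
\def\boZ{{\mathcal Z}}
\def\boWp{\boW^{\geq 0}}
\def\boWpp{\boW^{>0}}
\def\sl{\mathfrak{sl}}
\def\su{\mathfrak{su}}
\def\ii{{\rm i}}
\def\x{{\bf x}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\Uni{\operatorname{Uni}}
\def\Sym{\operatorname{Sym}}
\def\duni{\operatorname{uni}}
\def\dpos{\operatorname{pos}}
\def\wtM{\widetilde{M}}
\def\wtA{\widetilde{A}}
\def\wtP{\widetilde{P}}
\def\whPhi{\widehat{\Phi}}
\def\cqfd{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
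\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Gluing Delaunay ends to arbitrary minimal $n$-noids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\em Abstract: we prove that every minimal $n$-noid, degenerate or not, is the blow-up limit of a family of constant mean curvature surfaces of genus zero with $n$ Delaunay ends. In higher genus, we remove the non-degeneracy hypothesis at the cost of finitely many additional ends.}

\section{Introduction}
Near a small neck, a Delaunay surface looks like a catenoid. One may therefore try to shrink a minimal surface with catenoidal ends and to continue each end by half of a Delaunay surface, so as to obtain a surface of constant mean curvature (CMC). Mazzeo and Pacard \cite{MP} did this by PDE methods, in any genus. Traizet \cite{T} did it with the DPW method \cite{DPW} for minimal $n$-noids, which are the complete immersed minimal surfaces of genus zero with $n$ catenoidal ends. Raujouan \cite{R2} adapted Traizet's construction to hyperbolic space.
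\medskip

These constructions assume that the minimal surface is non-degenerate. In \cite{T}, the complex periods must have maximal rank as functions of the Weierstrass data. In \cite{MP}, there must be no Jacobi field with fast decay at all ends, so that the surface is a smooth point of its moduli space (see also \cite{PR}). Cosin and Ros \cite{CR} proved non-degeneracy for Alexandrov-embedded $n$-noids with coplanar ends, while Kato and Tatemichi \cite{KT} studied $n$-noids with extra bounded Jacobi fields. In Section \ref{example} we exhibit a $6$-noid which is degenerate in the sense of both \cite{T} and \cite{MP}. Our main result is that no hypothesis is needed.

\begin{theorem}
\label{thm1}
Let $n\geq 3$ and let $M_0$ be any minimal $n$-noid. There is a smooth family $(M_t)_{0<|t|<\epsilon}$ of CMC-1 surfaces such that:
\begin{enumerate}
\item Each $M_t$ is a surface of genus zero with $n$ Delaunay ends.
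\item $\frac{1}{t}M_t\to M_0$ as $t\to 0$. More precisely, for some odd integer $N$, the surface $\frac{1}{t}M_t$ has a conformal parametrization which is a smooth function of $t^{1/N}$ up to $t=0$, where it parametrizes $M_0$.
\item Suppose that $M_0$ is Alexandrov-embedded. For $t>0$, $M_t$ is Alexandrov-embedded and its ends are of unduloid type. For $t<0$, its ends are of nodoid type.
\end{enumerate}
\end{theorem}

Throughout, convergence means smooth convergence of parametrizations on compact subsets of the punctured surface which parametrizes $M_0$. Our second result allows planar ends and handles.

\begin{theorem}
\label{thm2}
Let $M_0$ be a complete, orientable, immersed minimal surface of finite total curvature and genus $\gamma$, with $n$ embedded ends, at least one of which is catenoidal. There are an integer $m\geq 0$, with $m=0$ if $\gamma=0$, a sequence $t_k\to 0$, and CMC-1 surfaces $M_k$ of genus $\gamma$ with $n+m$ Delaunay ends, such that $\frac{1}{t_k}M_k\to M_0$.
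\end{theorem}

We do not know whether one can always take $m=0$ when $\gamma>0$.
\medskip

The proof of Theorem \ref{thm1} has three steps.
\begin{enumerate}
\item The minimal $n$-noids for which the {\em real} periods have maximal rank are dense (Section \ref{minimal}). This is the key point. It follows from a linear structure in the Period Problem and an elementary fact about Wronskians.
\item A modification of the potential of \cite{T} needs only this real condition. Solving the Monodromy Problem along a line of such $n$-noids, we reach the degenerate one in the limit (Sections \ref{potential} and \ref{monodromy}).
\item The resulting family is not known to be $C^2$ in $t$, so Raujouan's theorem on Delaunay ends \cite{R1} does not apply as stated. We prove the estimate we need in Appendix \ref{appendix}, by the method of \cite{KRS,R1}.
\end{enumerate}
Theorem \ref{thm2} is proved in Section \ref{genus}.

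\section{Regular minimal $n$-noids}
\label{minimal}
\subsection{Spinors}
For $a,b\in\C^2$, let $a\wedge b=\det(a,b)$ and $Ja=(-\overline{a}_2,\overline{a}_1)$. Then $a\wedge Jb=\langle a,b\rangle$ is the hermitian product, and $J$ commutes with $SU(2)$. Let $a\cdot b\in\sl(2,\C)$ be the endomorphism
$$x\mapsto\tfrac12\big((b\wedge x)a+(a\wedge x)b\big).$$
We have $\tr(y\,(a\cdot b))=a\wedge yb$ for $y\in\sl(2,\C)$. The matrix $2a\cdot b$ has eigenvectors $a,b$ with eigenvalues $-a\wedge b$, $a\wedge b$. Reducing to the case $a=(1,0)$, one sees that for $a\neq 0$:
\begin{equation}
\label{onto}
b\mapsto a\cdot b-(a\cdot b)^*\ \mbox{ maps $\C^2$ onto $\su(2)$, with kernel $\R Ja$.}
\end{equation}

As in \cite{T}, we identify $x\in\R^3$ with $-\ii\left(\begin{smallmatrix}-x_3&x_1+\ii x_2\\x_1-\ii x_2&x_3\end{smallmatrix}\right)\in\su(2)$. The spinor form \cite{KS} of the Weierstrass Representation is
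\begin{equation}
\label{weierstrass}
\psi=\frac{\ii}{2}(X+X^*),\qquad X=\int_{z_0}^z s\cdot s\,dz,
\end{equation}
where $s=(s_1,s_2)$ is related to the usual data by $g=-s_1/s_2$ and $\omega=s_2^2dz$. For a surface of genus zero with embedded ends at $p_1,\cdots,p_n\in\C$,
$$s=s_v=\sum_{i=1}^n\frac{v_i}{z-p_i},\qquad v_i\in\C^2\setminus\{0\}.$$
The map $\psi$ is an immersion when $s\sqrt{dz}$ has no zero on the Riemann sphere, which is an open condition. The constant term of $s$ at $p_i$ and the residue of $s\cdot s$ there are
$$w_i=(Kv)_i:=\sum_{j\neq i}\frac{v_j}{p_i-p_j},\qquad R_i=2v_i\cdot w_i.$$
The Period Problem asks that each $R_i$ be hermitian. By \eqref{onto}, this means
\begin{equation}
\label{period}
(Kv)_i=c_iJv_i\quad\mbox{ with }c_i\in\R,\qquad 1\leq i\leq n.
\end{equation}
These are the equations of Kato, Umehara and Yamada \cite{KUY} in another notation. The end $p_i$ is catenoidal if $c_i\neq 0$ and planar otherwise. In this section we assume only that $c_1\neq 0$. Since $\sum R_i=0$, it is enough to solve the Period Problem at $p_2,\cdots,p_n$.

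\begin{definition}
A solution $(p,v)$ is regular if the map
$$\Pi(p,v)=(R_i-R_i^*)_{2\leq i\leq n}\in\su(2)^{n-1}$$
is a submersion at $(p,v)$.
\end{definition}

Non-degeneracy in the sense of \cite{T} means that $(R_i)_{i\geq 2}$ is a submersion, so it implies regularity. Define
$$\boE(p,v,c)=\big((Kv)_i-c_iJv_i\big)_{2\leq i\leq n}.$$
By \eqref{onto}, a solution is regular if and only if $\boE$ is a submersion at $(p,v,c)$.

\subsection{The cokernel}
For fixed $p$ and $c$, Equation \eqref{period} is $\R$-linear in $v$. Let $\boK\subset(\C^2)^n$ be its space of solutions. Define
$$q(s)=s\wedge s',\qquad\mbox{so that}\qquad dq_s(r)=r\wedge s'+s\wedge r'.$$
Up to a constant factor, $q(s)dz^2$ is the Hopf differential.

\begin{lemma}
\label{cokernel}
Let $L$ be the differential of $\boE$ at a solution, with respect to $p$, $v$ and those $c_i$ which are non-zero. Let $u\in(\C^2)^n$ with $u_1=0$. The linear form $e\mapsto\Re\sum_{i\geq 2}u_i\wedge e_i$ vanishes on the image of $L$ if and only if $u\in\boK$ and $dq_{s_v}(s_u)=0$.
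\end{lemma}
Proof: the matrix $K$ is skew-symmetric and $\Re(a\wedge Jb)$ is symmetric in $a,b$. Hence
$$\Re\sum_i u_i\wedge\big((K\dot v)_i-c_iJ\dot v_i\big)=\Re\sum_i\dot v_i\wedge\big((Ku)_i-c_iJu_i\big),$$
and the variations of $v$ give the condition $u\in\boK$. The variations of the non-zero $c_i$ give $c_i\Re\langle u_i,v_i\rangle=0$ for all $i$. The variations of $p$ give $m_i=0$ for all $i$, where
$$m_i=-\sum_{j\neq i}\frac{u_i\wedge v_j+v_i\wedge u_j}{(p_i-p_j)^2}.$$
On the other hand, for $u,v\in\boK$, the rational function $dq_{s_v}(s_u)$ vanishes at infinity, and expanding at each $p_i$ we find
$$dq_{s_v}(s_u)=2\sum_{i=1}^n\left(\frac{c_i\Re\langle u_i,v_i\rangle}{(z-p_i)^2}+\frac{m_i}{z-p_i}\right).$$
The lemma follows.\cqfd

\subsection{Density}
The next lemma is a form of the classical lower bound for the rank of the Gaussian map of a linear system.

\begin{lemma}
\label{wronskian}
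Let $E$ be a complex vector space of rational functions, of finite dimension $k\geq 2$. There is $s\in E^2$ at which the differential of $q|_{E^2}$ has rank at least $2k-3$.
\end{lemma}
Proof: choose a basis $e_1,\cdots,e_k$ whose orders at some point are $n_1<\cdots<n_k$, and take $s=(e_1,e_k)$. Write $[a,b]=ab'-a'b$. Then $dq_s(r)=[r_1,e_k]+[e_1,r_2]$, so the image of $dq_s$ contains
$$[e_1,e_2],\ [e_1,e_3],\ \cdots,\ [e_1,e_k],\ [e_2,e_k],\ \cdots,\ [e_{k-1},e_k].$$
For $i\neq j$, the order of $[e_i,e_j]$ is $n_i+n_j-1$. So these $2k-3$ functions have strictly increasing orders and are independent.\cqfd

\begin{proposition}
\label{density}
Let $(p,v,c)$ be a solution of \eqref{period} with $c_1\neq 0$. There is $u\in\boK$ such that, for all small real $\sigma\neq 0$, the operator $L$ at $(p,v+\sigma u,c)$ is onto. In particular, $(p,v+\sigma u)$ is regular.
\end{proposition}
Proof: we identify $u$ with $s_u$. The space $\boK$ is invariant under $SU(2)$, so its complex span is invariant under all $2\times 2$ matrices. This span is therefore $E^2$, for some space $E$ of rational functions. Since $v_1\wedge w_1=c_1|v_1|^2\neq 0$, the two components of $s_v$ are independent, and $k=\dim E\geq 2$.

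By Lemma \ref{wronskian}, some minor $\Delta(s)$ of order $2k-3$ of $dq_s|_{E^2}$ is a non-zero homogeneous polynomial on $E^2$. As $\boK$ contains a complex basis of $E^2$, this polynomial does not vanish identically on $\boK$. Choose $u\in\boK$ with $\Delta(u)\neq 0$. The polynomial $\sigma\mapsto\Delta(v+\sigma u)$ has leading coefficient $\Delta(u)$, so it has no small non-zero root.

Fix a small $\sigma\neq 0$ and let $\hat v=v+\sigma u$, $s=s_{\hat v}$. The kernel of $dq_s|_{E^2}$ has dimension at most $3$. It contains the 3-dimensional space $\sl(2,\C)s$, because $q$ is $SL(2,\C)$-invariant. So it is equal to that space.

By Lemma \ref{cokernel}, a linear form vanishing on the image of $L$ is then given by some $\hat u=y\hat v\in\boK$, with $y\in\sl(2,\C)$ and $\hat u_1=0$. We have $y\hat v_1=0$ and $y(K\hat v)_1=(K\hat u)_1=c_1J\hat u_1=0$. The vectors $\hat v_1$ and $(K\hat v)_1=c_1J\hat v_1$ are independent, so $y=0$.\cqfd

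\subsection{Example}
\label{example}
The conditions above are invariant under M\"obius transformations, if we view $s\sqrt{dz}$ as a spinor. So we may put an end at infinity. Consider
$$s=\frac{(z^{-1}+3z^3,\,-3-z^4)}{z^4-1},\qquad r=\frac{\ii\,(-z,\,z^2)}{z^4-1}.$$
At a point $p$ with $p^4=1$, the residues of $s$ and $r$ are $v=(1,-p)$ and $u=\frac{\ii}{4}(-p^2,p^3)$, and their constant terms are $\frac12Jv$ and $\frac12Ju$. At $0$ and $\infty$, the spinor $s$ satisfies \eqref{period} with $c=-3$, and $r$ vanishes. Thus $s$ defines an immersed $6$-noid, with Gauss map $g=\frac{1+3z^4}{z(3+z^4)}$, and $r\in\boK$. Since
$$[z,-3-z^4]=3-3z^4=[z^{-1}+3z^3,z^2],$$
we have $dq_s(r)=0$. By Lemma \ref{cokernel}, with $p_1=0$, this $6$-noid is not regular.

Differentiating the identity $\partial_z\partial_{\bar z}\log|s|^2=|q(s)|^2|s|^{-4}$ in the direction $r$ shows that
$$\frac{\Re\langle r,s\rangle}{|s|^2}=\frac{\Im(z^2)\,(1-|z|^2)(1+4|z|^2+|z|^4)}{|1+3z^4|^2+|z|^2|3+z^4|^2}$$
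is a Jacobi field. It vanishes to second order at the six punctures, so it decays like $\|\psi\|^{-2}$ and is square integrable. Hence the hypothesis of \cite{MP} fails as well.

\section{Background}
\label{background}
We use the conventions of \cite{T}. Fix $\rho>1$. Let $\boW$ be the Banach algebra of series $\sum a_j\lambda^j$ with finite norm $\sum|a_j|\rho^{|j|}$. Let $\boWp$ and $\boWpp$ be the subspaces involving only $j\geq 0$ and $j>0$. All loops have entries in $\boW$. For a matrix loop, $M^*(\lambda)$ is the adjoint of $M(1/\overline{\lambda})$.

Every $\Phi\in\Lambda SL(2,\C)$ has a unique Iwasawa decomposition $\Phi=FB$. Here $F=\Uni(\Phi)$ is in $SU(2)$ for $|\lambda|=1$, and $B\in SL(2,\boWp)$ is upper triangular with positive diagonal at $\lambda=0$. This decomposition is smooth in the sense of Banach manifolds \cite[Appendix A]{T}. Its differential at $I_2$ is a splitting $M=\duni(M)+\dpos(M)$, where
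\begin{equation}
\label{uni}
\duni(M)=\sum_{j<0}(M_j\lambda^j-M_j^*\lambda^{-j})+\mbox{a constant in }\su(2).
\end{equation}

For a unitary loop $F$, let $\Sym(F)=-2\ii\,\partial_\lambda F(1)F(1)^{-1}$. Then
\begin{equation}
\label{product}
\Sym(F_1F_2)=\Sym(F_1)+F_1(1)\Sym(F_2)F_1(1)^{-1},
\end{equation}
so unitary loops act by rigid motions. Multiplying $\Phi$ on the right by an element of $SL(2,\boWp)$ multiplies $\Uni(\Phi)$ on the right by a constant. This operation, called gauging, does not change $\Sym(\Uni(\Phi))$.

Let $\xi=\sum_{j\geq -1}\xi_j\lambda^j$ be a holomorphic 1-form with values in $\Lambda\sl(2,\C)$, such that $\xi_{-1}$ is nilpotent and nowhere zero. Let $\Phi$ solve $d\Phi=\Phi\xi$. The DPW method \cite{DPW} states that $f=\Sym(\Uni(\Phi))$ is a conformal immersion of the universal cover, with mean curvature $1$ for the oriented normal. (A local gauge independent of $\lambda$ makes $\xi_{-1}$ upper triangular, which is the usual normalization.) The immersion is single-valued if each monodromy matrix $M$ of $\Phi$ solves the Monodromy Problem:
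\begin{equation}
\label{monodromy-problem}
M\in\Lambda SU(2),\qquad M=\pm I_2+O\big((\lambda-1)^2\big).
\end{equation}

\section{The DPW potential}
\label{potential}
Let $M_0$ be a minimal $n$-noid with data $(p^0,v^0)$. We translate it so that it is parametrized by \eqref{weierstrass}. Our parameter is $\x=(p,v,S,T)$. Here $(p,v)$ is close to $(p^0,v^0)$ and {\em independent of $\lambda$}, while $S_i,T_i\in\sl(2,\boWpp)$ are small and satisfy $\sum T_i=0$. Define
$$\Theta_{\x}=\left(s_v\cdot s_v+\sum_{i=1}^n\frac{S_i}{(z-p_i)^2}+\frac{T_i}{z-p_i}\right)dz,$$
$$\xi_{t,\x}=\mu\,\Theta_{\x}\qquad\mbox{ with }\quad\mu=\frac{t(\lambda-1)^2}{4\lambda},\quad t\in\R.$$
This potential is holomorphic at infinity. Its $\lambda^{-1}$ coefficient is $\frac t4s_v\cdot s_v\,dz$, which is nilpotent and, for $t\neq 0$, nowhere zero.

For $S=T=0$, the potential is gauge equivalent to the central one in \cite{T}. For fixed $\lambda$, it is then the linear system used in \cite{UY} to deform minimal surfaces into hyperbolic space. In \cite{T}, the Weierstrass data themselves are made to depend on $\lambda$, which is why their complex periods must have maximal rank. Here the residues $T_i$ are free.

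The double poles must remain regular singularities. For this we impose $\boD_i(\x)=0$, where
$$\boD_i(\x)=\Big(\tr\big((v_i\cdot v_i+S_i)^2\big),\ \tr\big((v_i\cdot v_i+S_i)(R_i+T_i)\big)\Big).$$
This says that $\det\Theta_{\x}$ has a pole of order at most two at $p_i$. Since $\boD_i$ vanishes when $S=T=0$, it takes values in $(\boWpp)^2$.

\section{The monodromy problem}
\label{monodromy}
\subsection{Formulation}
We rescale the monodromy as in \cite{T0,T}. Let $\Phi$ solve $d\Phi=\Phi\xi_{t,\x}$ with $\Phi(z_0)=I_2$. Then
\begin{equation}
\label{eqX}
\Phi=I_2+\mu X_{t,\x},\qquad\mbox{where}\quad dX_{t,\x}=(I_2+\mu X_{t,\x})\Theta_{\x},\quad X_{t,\x}(z_0)=0.
\end{equation}
This is a linear equation in a Banach algebra, so $X_{t,\x}$ is smooth in $(t,\x)$.

Fix free generators $\ell_2,\cdots,\ell_n$ of the fundamental group, with $\ell_i$ turning once around $p_i$. The monodromy along $\ell_i$ has the form $M_i=I_2+\mu X_i$. So it satisfies the second condition in \eqref{monodromy-problem}. Moreover,
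$$\wtM_i(t,\x)=\frac{\log M_i}{2\pi\ii\mu}=\frac{1}{2\pi\ii}\sum_{k\geq 1}\frac{(-\mu)^{k-1}}{k}X_i^k\in\Lambda\sl(2,\C)$$
is smooth near $t=0$, and $\wtM_i(0,\x)=R_i+T_i$. As $\mu$ is real on the unit circle, $M_i$ is unitary if $\wtM_i=\wtM_i^*$. We are thus led to solve $\boF=0$, where
$$\boF(t,\x)=\Big((\boD_i)_{1\leq i\leq n},\ (\wtM_i-\wtM_i^*)_{2\leq i\leq n}\Big)\in(\boWpp)^{2n}\times\Lambda\su(2)^{n-1}.$$

\subsection{Solution}
\begin{proposition}
\label{solution}
There are an odd integer $N$ and a smooth curve $\x(\sigma)$, defined for $\sigma$ near $0$, such that $\x(0)=(p^0,v^0,0,0)$ and $\boF(\sigma^N,\x(\sigma))=0$.
\end{proposition}
Proof: take $u$ from Proposition \ref{density} and let $\x_\sigma=(p^0,v^0+\sigma u,0,0)$. Then $\boF(0,\x_\sigma)=0$. An element of $\Lambda\su(2)$ is determined by its constant term and its positive part, and both are arbitrary. With this splitting, $d_{\x}\boF(0,\x_\sigma)$ is the direct sum of two blocks.

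The first block acts on $(\dot p,\dot v)$ and is $d\Pi$. It is a real matrix, polynomial in $\sigma$, and it is onto for small $\sigma\neq 0$. By Cramer's rule, it has a right inverse whose entries are rational functions of $\sigma$. Let $d\geq 0$ bound the orders of their poles at $0$.

The second block is
$$(\dot S,\dot T)\mapsto\Big(\big(2\tr((v_i\cdot v_i)\dot S_i),\ \tr(R_i\dot S_i)+\tr((v_i\cdot v_i)\dot T_i)\big)_{i\geq 1},\ (\dot T_i)_{i\geq 2}\Big).$$
It is a finite matrix acting on $\boWpp$-valued vectors. The matrix $v_i\cdot v_i$ is non-zero and nilpotent, and $R_i$ is invertible because $c_i\neq 0$. So they are linearly independent, and this block is onto for all small $\sigma$, including $0$.

Consequently, there is a smooth family of bounded operators $\boI_\sigma$ such that
$$d_{\x}\boF(0,\x_\sigma)\,\boI_\sigma=\sigma^d\,{\rm Id}.$$
We conclude as in Tougeron's implicit function theorem \cite{To}. Let $N=2d+1$. By Taylor's formula with integral remainder,
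$$\boF\big(\sigma^N,\x_\sigma+\sigma^{d+1}\boI_\sigma y\big)=\sigma^N\big(y+\partial_t\boF(0,\x_\sigma)+\sigma\,\mathcal Q(\sigma,y)\big)$$
with $\mathcal Q$ smooth. The bracket vanishes at $\sigma=0$, $y=-\partial_t\boF(0,\x_0)$, and its differential in $y$ is the identity there. The usual Implicit Function Theorem gives a smooth zero $y(\sigma)$.\cqfd
\medskip

If $M_0$ is regular, we may take $u=0$, $d=0$ and $N=1$.

\section{Geometry of the immersion}
\label{geometry}
We now take $t=\sigma^N$ and $\x=\x(\sigma)$. For $\sigma\neq 0$, the map $f_\sigma=\Sym(\Uni(\Phi))$ is a CMC-1 immersion of the sphere punctured at $p_1(\sigma),\cdots,p_n(\sigma)$. We let $M_t$ be its image. The immersion $\psi_\sigma=\frac1tf_\sigma$ has mean curvature $t$ for its oriented normal $\nu_\sigma$.

\subsection{Convergence}
\begin{proposition}
\label{convergence}
The map $\psi_\sigma(z)$ extends smoothly to $\sigma=0$, and $\psi_0$ is the parametrization \eqref{weierstrass} of $M_0$.
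\end{proposition}
Proof: the map $f_\sigma(z)$ is smooth in $(\sigma,z)$, and it is $O(\sigma^N)$ by \eqref{eqX}. So the quotient is smooth. At $\sigma=0$, the solution of \eqref{eqX} is the function $X$ of \eqref{weierstrass}, which does not depend on $\lambda$. By \eqref{uni},
$$\Uni(\Phi)=I_2+\frac t4\big(\lambda^{-1}X-\lambda X^*+\mbox{constant}\big)+o(t).$$
Hence $f_\sigma=\frac{\ii t}{2}(X+X^*)+o(t)$.\cqfd

\subsection{Delaunay ends}
\label{ends}
Fix an end, and let $z$ now denote the coordinate centered at $p_i(\sigma)$. The following estimate is proved in Appendix \ref{appendix}.

\begin{proposition}
\label{estimate}
There is a smooth complex function $\kappa(\sigma)$ with the following property. Write $ze^{\kappa z}=e^{-x+\ii\theta}$. There are constants $x_0,C$ and a map $f^D_\sigma(x,\theta)$, smooth in all three variables, such that for small $\sigma\neq 0$:
\begin{enumerate}
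\item $f^D_\sigma$ is a conformal CMC-1 immersion, and shifting $\theta$ by an angle rotates it by that angle about a fixed axis.
\item For $x\geq x_0$, with derivatives taken in $(x,\theta)$,
$$\|f_\sigma-f^D_\sigma\|+\|d(f_\sigma-f^D_\sigma)\|\leq C|t|\,e^{-x/2}.$$
\end{enumerate}
\end{proposition}

In particular $f_\sigma^D=O(t)$ on compact subsets of $\{x\geq x_0\}$, so $\psi^D_\sigma=\frac1tf^D_\sigma$ extends smoothly to $\sigma=0$. In an orthonormal frame depending on $\sigma$, we can write
$$\psi_\sigma^D=o(x)+r(x)(\cos\theta\,e_1+\sin\theta\,e_2),\qquad o'=h'e_3,\qquad r'^2+h'^2=r^2.$$
The limit $\psi_0^D$ is a minimal surface of revolution and $\psi_0-\psi_0^D=O(e^{-x/2})$. So it is the catenoid asymptotic to this end of $M_0$. Let $\tau>0$ be its necksize, and direct $e_3$ so that $h'=\tau$ when $\sigma=0$.

We call {\em inner side} of a catenoidal end the side which contains its axis. Put $H=t$ if $\nu_0$ points to the inner side, and $H=-t$ otherwise. The mean curvature equation for $\psi^D_\sigma$ gives $h''=2Hrr'$. Hence
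\begin{equation}
\label{integral}
h'=Hr^2+k_\sigma,
\end{equation}
where $k_\sigma$ is a constant which tends to $\tau$ as $\sigma\to 0$. This is the first integral of the Delaunay surfaces. Since $k_\sigma>0$, the surface $\psi^D_\sigma$ is an unduloid if $H>0$ and a nodoid if $H<0$. Points 1 and 2 of Theorem \ref{thm1} are proved.

\subsection{Alexandrov-embeddedness}
We use the definition of \cite{CR,T}. A surface with $n$ ends is Alexandrov-embedded if its ends are embedded and it is parametrized by the boundary restriction of a proper immersion $\Psi:W\to\R^3$, where $W$ is a compact 3-manifold minus $n$ boundary points. Assume that $M_0$ has this property. We choose its orientation so that $\nu_0$ points into $W$. The first claim is known, and we recall the argument.

\begin{claim}
\label{inner}
Outside a large ball, $\Psi$ maps each end of $W$ diffeomorphically onto the inner side of the corresponding end of $M_0$.
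\end{claim}
Proof: large spheres are transverse to $M_0$. So each end of $W$ is foliated by compact connected surfaces, each immersed in a sphere with one embedded boundary curve. Attaching the complementary spherical disk produces a connected covering of the sphere, so these immersions are injective. Thus the end of $W$ is mapped diffeomorphically onto one side of the end of $M_0$.

If this is the outer side, a half-space $\{\langle\cdot,e_3\rangle\leq l\}$ lifts to the interior of $W$ for very negative $l$. Increase $l$. The height tends to $+\infty$ along the end, so the lifted plane first meets $\partial W$ at a finite point. This contradicts the maximum principle.\cqfd
\medskip

So $H=t$ at every end, which gives the statement on unduloids and nodoids. Assume now that $\sigma\geq 0$. On the solid half-cylinder $Z=[x_1,\infty)\times\overline{\D}$, define
$$G^D_\sigma(x,\varrho e^{\ii\theta})=o(x)+\varrho\,r(x)(\cos\theta\,e_1+\sin\theta\,e_2),$$
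$$G_\sigma=G^D_\sigma+\chi(\varrho)\,(\psi_\sigma-\psi_\sigma^D)(x,\theta),$$
where $\chi$ is smooth, vanishes near $0$, and $\chi(1)=1$. On the lateral boundary of $Z$, $G_\sigma$ is equal to $\psi_\sigma$.

\begin{claim}
\label{solid}
If $x_1$ is large enough, $G_\sigma$ is a proper embedding for all small $\sigma\geq 0$.
\end{claim}
Proof: by \eqref{integral}, $r\geq h'\geq\tau/2$. Also $|r'|\leq r$. Let $(x,y),(\hat x,\hat y)\in Z$, with $r(x)\geq r(\hat x)$, and let $\delta$ be the distance between their images under $G^D_\sigma$. The axial component gives $|x-\hat x|\leq 2\delta/\tau$. The other components give
$$\delta\geq r(x)|y-\hat y|-\big(r(x)-r(\hat x)\big)\geq r(x)\big(|y-\hat y|-|x-\hat x|\big).$$
Hence $|x-\hat x|+|y-\hat y|\leq 6\delta/\tau$. So $G^D_\sigma$ multiplies distances by at least $\tau/6$. By Proposition \ref{estimate}, $G_\sigma-G_\sigma^D$ is Lipschitz on the convex set $Z$, with constant $O(e^{-x_1/2})$. This is less than $\tau/12$ for large $x_1$.\cqfd
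\medskip

In particular, the ends of $M_t$ are embedded for $t>0$. For large $x_2$, the interior of $G_0(\{x\geq x_2\})$ is connected, avoids the end of $M_0$ and contains a half-axis. So it lies on the inner side. By Claim \ref{inner}, we may identify $\{x\geq x_2\}\subset Z$ with a neighborhood of the end of $W$, in such a way that $\Psi=G_0$ there. We do this at each end, and write $G_{i,\sigma}$ for the corresponding maps.

Identify the domain of $\psi_\sigma$ with $\partial W$, smoothly in $\sigma$, preserving the coordinates $(x,\theta)$ for $x\geq x_2$. Using a collar, extend $\psi_\sigma$ to a smooth family of maps $\Psi'_\sigma:W\to\R^3$ with $\Psi'_0=\Psi$. Let $\chi_i$ be a cut-off function supported in the part $x>x_2$ of the $i$-th end, and equal to $1$ for $x\geq x_2+1$. Define
$$\Psi_\sigma=\Big(1-\sum_i\chi_i\Big)\Psi'_\sigma+\sum_i\chi_iG_{i,\sigma}.$$
Its boundary restriction is $\psi_\sigma$, and $\Psi_0=\Psi$. On the compact part of $W$ obtained by removing the regions $x>x_2+1$, it is $C^1$ close to $\Psi$, hence an immersion. On these regions it is a proper embedding by Claim \ref{solid}. So $M_t$ is Alexandrov-embedded for small $t>0$. This completes the proof of Theorem \ref{thm1}.

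\section{Planar ends and higher genus}
\label{genus}
We prove Theorem \ref{thm2}. Let $p_1$ be a catenoidal end.

\subsection{Genus zero}
By Proposition \ref{density}, there are solutions arbitrarily close to $M_0$ at which $L$ is onto. At such a solution, the Implicit Function Theorem allows us to give small non-zero values to those $c_i$ which vanish. So $M_0$ is a limit of minimal $n$-noids. We conclude by Theorem \ref{thm1} and a diagonal argument.

\subsection{Gluing in higher genus}
Let $\Sigma$ be the compactification of $M_0$ and $D=\sum p_i$. The surface is given by \eqref{weierstrass}, with $dX=s\cdot s$ and $s\in H^0(\boS(D))^2$ for a spin bundle $\boS$ on $\Sigma$ (see \cite{KS}). In a fixed coordinate centered at $p_i$, write
$$s=\big(v_i/z+w_i+O(z)\big)\sqrt{dz}.$$
As before, the period at $p_i$ is closed when $w_i=c_iJv_i$ with $c_i\in\R$. For a closed curve $\ell$, let $R_\ell=\frac{1}{2\pi\ii}\int_\ell s\cdot s$. Consider the following conditions:
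\begin{enumerate}
\item[(A)] The map $s\mapsto(R_\ell-R_\ell^*)_\ell$ is a submersion at $s$, where $\ell$ runs over free generators of $\pi_1(\Sigma\setminus D)$.
\item[(B)] If $\eta$ is a holomorphic $\sl(2,\C)$-valued 1-form on $\Sigma$ and $v_i\wedge\eta(p_i)v_i=0$ for all $i$, then $\eta=0$.
\end{enumerate}

\begin{proposition}
\label{gluing}
If all ends are catenoidal and (A), (B) hold, then $M_0$ is the limit of $\frac1tM_t$, where $M_t$ is a CMC-1 immersion of $\Sigma\setminus D$ with Delaunay ends.
\end{proposition}
Proof: we keep $\Sigma$ and $D$ fixed and take $\Theta=s\cdot s+\vartheta$. Here $\vartheta$ is an $\sl(2,\boWpp)$-valued meromorphic 1-form with at most double poles on $D$. Define $\boF$ as in Section \ref{monodromy}, using the generators in (A). The first block of its differential is onto by (A). The second block sends $\dot\vartheta$ to $(d\boD_i(\dot\vartheta))_i$ and the periods of $\dot\vartheta$. It is enough to show that it is onto for $\sl(2,\C)$-valued forms.

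Polar parts can be prescribed freely, provided the residues add up to zero. So, as in Proposition \ref{solution}, we can prescribe all $d\boD_i$ and the periods around the punctures. These quantities are unchanged if we add a form whose polar parts are $a_i\,v_i\cdot v_i\,z^{-2}dz$, with $a_i\in\C$. The classes of such forms make up a subspace of $H^1(\Sigma,\sl(2,\C))$ which contains all holomorphic forms. A class orthogonal to this subspace, for the cup product and the trace form, is therefore that of a holomorphic form $\eta$. By Riemann's bilinear relations, $\tr((v_i\cdot v_i)\eta(p_i))=0$ for all $i$. So $\eta=0$ by (B), and the subspace is all of $H^1$.

Hence Proposition \ref{solution} holds with $N=1$. The proofs of Propositions \ref{convergence} and \ref{estimate} do not involve the genus.\cqfd

\subsection{Adding ends}
By a diagonal argument, Theorem \ref{thm2} follows from Proposition \ref{gluing} and the next proposition. Small extra ends have been attached to non-degenerate CMC surfaces in \cite{MPP}. Here we use them to remove the cokernel.

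\begin{proposition}
\label{adding}
Let $M_0$ be as in Theorem \ref{thm2}, with spinor $s_0$. There is an integer $m$ with the following property. For every small disk $U\subset\Sigma\setminus D$ close to $p_1$, there is a divisor $D'=q_1+\cdots+q_m$ in $U$ such that $s_0$ is a limit in $H^0(\boS(D+D'))^2$ of spinors of immersed minimal surfaces with $n+m$ catenoidal ends satisfying (A) and (B).
\end{proposition}
Proof: fix closed curves $\delta_1,\cdots,\delta_{2\gamma}$ which avoid $D$, form a canonical homology basis of $\Sigma$, and have connected complement $\Sigma'$. Let $\boZ$ be the real vector space of $\C^2$-valued meromorphic sections $\varphi$ of $\boS$ over $\Sigma'$ such that:
\begin{itemize}
\item $\varphi$ vanishes at $p_1$, and its only poles are at most simple poles at $p_2,\cdots,p_n$;
\item $\varphi$ extends holomorphically across $\delta_k$ from both sides, with jump $y_ks_0$ for some constant $y_k\in\su(2)$.
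\end{itemize}
This space is finite dimensional. We take $m=2\dim\boZ+3\gamma$.
\medskip

{\em Choice of the points.} Let $\varphi\in\boZ$, and suppose that $\Re\langle\varphi,s_0\rangle=0$ on an open subset of $U$. Treat $z$ and $\bar z$ as independent variables. Since the components of $s_0$ are independent, we get $\varphi=ys_0$ for a constant matrix $y$, and this identity extends to $\Sigma'$. At $p_1$ it gives $yv_1=yw_1=0$, so $\varphi=0$.

Similarly, a holomorphic form $\eta$ such that $Js_0\wedge\eta Js_0=0$ on an open set is zero. Indeed, the conjugates of the three quadratic monomials in the components of $s_0$ are independent over holomorphic functions.

So we can choose distinct points $q_1,\cdots,q_m\in U$ such that:
\begin{enumerate}
\item[(a)] the forms $\varphi\mapsto\Re\langle\varphi,s_0\rangle(q_j)$ span the dual of $\boZ$, even when any one of them is omitted;
\item[(b)] the forms $\eta\mapsto(Js_0\wedge\eta Js_0)(q_j)$ have no non-zero common zero.
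\end{enumerate}
\medskip

{\em The equations.} For $s\in H^0(\boS(D+D'))^2$, let $v'_j$ and $w'_j$ be its residue and constant term at $q_j$. For $\varepsilon\in\R^m$, let
$$\boE(s,c,\varepsilon)=\Big((w_i-c_iJv_i)_{i\geq 2},\ (v'_j-\varepsilon_jJw'_j)_j,\ (R_{\delta_k}-R_{\delta_k}^*)_k\Big).$$
This map vanishes at the data of $M_0$, with $\varepsilon=0$. We claim that it is a submersion there, even if $c$ and any one of the $\varepsilon_j$ are kept fixed.

Consider a linear form which vanishes on the image of the differential. Its composition with $d_s\boE$ is the real part of
$$\dot s\mapsto\sum_{i\geq 2}\Res_{p_i}\Big(\frac{u_i}{z}+c_iJu_i\Big)\wedge\dot s+\sum_j\Res_{q_j}u'_j\wedge\dot s+\sum_k\frac{1}{2\pi\ii}\int_{\delta_k}y_ks_0\wedge\dot s,$$
where $u_i,u'_j\in\C^2$ and $y_k\in\su(2)$ are the components of the form, and factors $\sqrt{dz}$ are omitted. This expression is complex linear in $\dot s$, so it vanishes on $H^0(\boS(D+D'))^2$.

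By Serre duality, the corresponding Cousin problem for $\boS(-D-D')$ has a solution. That is, there is $\varphi\in\boZ$ with jumps $y_ks_0$ (for the appropriate choice of sides), with $\varphi=u_i/z+c_iJu_i+O(z)$ at $p_i$ for $i\geq 2$, and with $\varphi(q_j)=u'_j$. The variation of $\varepsilon_j$ gives $\Re\langle\varphi,s_0\rangle(q_j)=0$, for all $j$ but one. By (a), $\varphi=0$. So the linear form is zero, which proves the claim.
\medskip

{\em Conclusion.} Near the data of $M_0$, the set $\boE=0$ is a manifold on which each $c_i$ and each $\varepsilon_j$ has non-zero differential. So it contains points, arbitrarily close to $M_0$, where none of them vanishes. Take such a point.

The period at $p_1$ is closed by the Residue Theorem, and that end is still catenoidal. The ends $q_j$ are catenoidal because $w'_j=-\varepsilon_j^{-1}Jv'_j$. Near $q_j$ we have
$$\langle s,w'_j\rangle=|w'_j|^2+O(z)$$
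uniformly, because $Jw'_j$ is orthogonal to $w_j'$. So $s$ has no zero in a fixed neighborhood of $q_j$. It has none elsewhere by continuity.

Condition (A) follows from \eqref{onto} and the fact that $\boE$ is a submersion. Condition (B) follows from (b), since $v'_j$ is a non-zero multiple of $Jw'_j$, which is close to $Js_0(q_j)$.\cqfd

\appendix
\section{Appendix: uniform estimates at the ends}
\label{appendix}
We prove Proposition \ref{estimate}. As in \cite{KRS,R1}, we gain one order in the Frobenius expansion by a gauge and a change of variable, and then compare with the growth of the Delaunay frame. All objects below are smooth in $\sigma$, and all estimates are uniform in $\sigma$.

\subsection{The Fuchsian form}
Write $\Theta=(\Theta_{-2}z^{-2}+\Theta_{-1}z^{-1}+\cdots)dz$. At $\sigma=0$, the matrix $\Theta_{-1}=2v_i\cdot w_i$ is constant, with distinct eigenvalues. So after conjugation by an element of $SL(2,\boWp)$ we may assume that $\Theta_{-1}=\diag(-a,a)$, with $a$ invertible in $\boWp$, and that the first basis vector is $v_i$ when $\sigma=0$. The equation $\boD_i=0$ says that $\Theta_{-2}$ is off-diagonal and nilpotent. Its upper right entry is invertible, so it is strictly upper triangular.

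Gauge further by $\diag(z^{-1/2},z^{1/2})$, and call $\whPhi$ the resulting frame. Its potential is
$$\big(A_0+\mu\,\Xi(z)\big)\frac{dz}{z},\qquad A_0=\diag(-\tfrac12,\tfrac12),\qquad
\Xi\,dz=\begin{pmatrix}z\Theta_{11}&z^2\Theta_{12}\\ \Theta_{21}&z\Theta_{22}\end{pmatrix}.$$
The function $\Xi=\sum_{k\geq 0}\Xi_kz^k$ is holomorphic, with values in $\sl(2,\boWp)$, and $\Xi_1$ is {\em lower triangular}. At $\lambda=0$, $\Xi(z)$ is nilpotent for all $z$. Hence
\begin{equation}
\label{nilpotent}
\Xi_0\neq 0,\qquad\tr\Xi_0^2=\tr(\Xi_0\Xi_1)=0\qquad\mbox{at }\lambda=0.
\end{equation}
The residue $A=A_0+\mu\Xi_0$ satisfies $A^2=\Lambda^2I_2$, where $\Lambda=\frac12+O(t)$ and
$$\Lambda^2=\tfrac14+\mu\alpha,\qquad\alpha=a+\tfrac{\mu}{2}\tr\Xi_0^2.$$
By \eqref{nilpotent}, $\alpha\in\boWp$. It is close to $a$, so it is invertible in $\boWp$.

\subsection{The Frobenius expansion}
We look for $\whPhi=Vz^AP$, with $V$ independent of $z$ and $P=I_2+\sum_{k\geq 1}P_kz^k$. The equations are
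$$(k+\ad A)P_k=\mu\sum_{j=1}^kP_{k-j}\Xi_j.$$
For $Y\in\sl(2,\C)$ we have $(\ad A)^2Y=4\Lambda^2Y-2\tr(AY)A$. So the resonant equation $k=1$ is solved by
\begin{equation}
\label{P1}
P_1=\frac{1}{4\alpha}\big([A,\Xi_1]-\Xi_1+2\tr(A\Xi_1)A\big).
\end{equation}
The bracket vanishes if $A$ is replaced by $A_0$, because $\Xi_1$ is lower triangular. Hence $P_1=O(t)$. For $k\geq 2$, the operator $k+\ad A$ has a uniformly bounded inverse. By induction, $\|P_k\|\leq C|t|\,\beta^k$ for some fixed $\beta$. So $P$ converges on a fixed disk, and $P=I_2+O(t)$ there.

By \eqref{nilpotent}, $\tr(A\Xi_1)\in\boWp$, and at $\lambda=0$ the matrix $[\Xi_0,\Xi_1]$ is a multiple of $\Xi_0$. By \eqref{P1}, the polar part of $P_1$ at $\lambda=0$ is therefore a multiple of that of $A$. We define $\kappa(\sigma)$ by
$$[\Xi_0,\Xi_1]+2\tr(A\Xi_1)\Xi_0=4\alpha\kappa\,\Xi_0\qquad\mbox{at }\lambda=0,$$
so that $Y=P_1-\kappa A\in\sl(2,\boWp)$. Let $\wtP=e^{-\kappa zA}Pe^{-zY}$. Then $\wtP-I_2$ is $O(t)$ and vanishes to second order at $z=0$. With $\zeta=ze^{\kappa z}$, we obtain
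\begin{equation}
\label{normalform}
\whPhi=V\zeta^A\,\wtP\,e^{zY},\qquad\wtP=I_2+O(tz^2),\qquad e^{zY}\in SL(2,\boWp).
\end{equation}

\subsection{The model}
Let $V=Ub$ be the Iwasawa decomposition, and $\wtA=bAb^{-1}$. The monodromy of $\whPhi$ around $z=0$ is
$$U\exp(2\pi\ii\wtA)U^{-1}=U\Big(\cos(2\pi\Lambda)I_2+\ii\,\frac{\sin(2\pi\Lambda)}{\Lambda}\wtA\Big)U^{-1},$$
and it solves \eqref{monodromy-problem}. If $|\lambda|=1$ and $\mu\neq 0$, unitarity forces $\Lambda$ to be real. Also $\sin(2\pi\Lambda)\neq 0$, so $\wtA(\lambda)$ is hermitian. By continuity, $\wtA$ is hermitian on the whole unit circle. It has at most a simple pole at $\lambda=0$, with nilpotent residue, and this residue is non-zero for $t\neq 0$.

We define $f^D_\sigma=\Sym(\Uni(U\zeta^{\wtA}))$. For $t\neq 0$, it is a conformal CMC-1 immersion. Shifting $\theta$ multiplies $U\zeta^{\wtA}$ on the left by the unitary loop $Ue^{\ii\theta\wtA}U^{-1}$. By \eqref{product}, these loops act as a one-parameter group of rigid motions. This group is $2\pi$-periodic by \eqref{monodromy-problem}, and its linear part is a rotation of angle $\theta$ since $\Lambda(1)=\frac12$. So it is the group of rotations about an axis. This proves Point 1.

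\subsection{The estimate}
Let $e^{-x\wtA}=F(x)B(x)$ be the Iwasawa decomposition, and let
$$\eta=F^{-1}\wtA F=B\wtA B^{-1}.$$
The first expression shows that $\eta$ is hermitian, with operator norm $\Lambda\leq 1$, on the unit circle. The second shows that it has at most a simple pole at $\lambda=0$. So $\eta$ is a Laurent polynomial of degree at most one, whose coefficients are bounded independently of $x$ and $\sigma$. Moreover,
$$F^{-1}F'=-\duni(\eta),\qquad B'B^{-1}=-\dpos(\eta).$$

On a fixed thin annulus around the unit circle, $\duni(\eta)$ is within $\frac1{16}$ of an anti-hermitian matrix. Hence $|F^{\pm1}|\leq e^{x/16}$ there, for $x\geq 0$. On the same annulus, $|\Lambda|\leq\frac{9}{16}$ for small $t$, so $|e^{\pm x\wtA}|\leq Ce^{9x/16}$. We now decrease $\rho$, which preserves all previous estimates. Cauchy's inequalities give
$$\|B^{\pm1}\|\leq Ce^{5x/8}$$
in the norm of $\boW$, and the same bound holds for their derivatives in $x$.

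Let $E=Bb\,\wtP\,b^{-1}B^{-1}$. By \eqref{normalform}, for $x$ larger than a fixed $x_0$,
$$\|E-I_2\|+\|dE\|\leq C|t|\,e^{5x/4}e^{-2x}\leq C|t|\,e^{-x/2}.$$
Writing $F^D=Ue^{\ii\theta\wtA}F$, we have $\whPhi=F^D\,E\,(Bb\,e^{zY})$, and the last factor is in $SL(2,\boWp)$. By \eqref{product},
$$f_\sigma-f^D_\sigma=F^D|_{\lambda=1}\ \Sym(\Uni(E))\ (F^D)^{-1}|_{\lambda=1}.$$
The map $\Sym\circ\Uni$ is smooth near $I_2$ and vanishes at $I_2$. The matrix $F^D|_{\lambda=1}$ is unitary, with bounded derivatives in $x$ and $\theta$. Point 2 follows.\cqfd

\begin{thebibliography}{99}
\bibitem{CR} C. Cosin, A. Ros: {\em A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature}. Indiana Univ. Math. J. 50 (2001).
\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu: {\em Weierstrass type representation of harmonic maps into symmetric spaces}. Comm. Anal. Geom. 6 (1998).
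\bibitem{KT} S. Kato, K. Tatemichi: {\em Index, nullity and flux of $n$-noids}. Osaka J. Math. 53 (2016), 101--141.
\bibitem{KUY} S. Kato, M. Umehara, K. Yamada: {\em General existence of minimal surfaces of genus zero with catenoidal ends and prescribed flux}. arXiv:dg-ga/9709007.
\bibitem{KRS} M. Kilian, W. Rossman, N. Schmitt: {\em Delaunay ends of constant mean curvature surfaces}. Compositio Math. 144 (2008).
\bibitem{KS} R. Kusner, N. Schmitt: {\em The spinor representation of minimal surfaces}. arXiv:dg-ga/9512003.
\bibitem{MP} R. Mazzeo, F. Pacard: {\em Constant mean curvature surfaces with Delaunay ends}. Comm. Anal. Geom. 9 (2001). arXiv:math/9807039.
\bibitem{MPP} R. Mazzeo, F. Pacard, D. Pollack: {\em The conformal theory of Alexandrov embedded constant mean curvature surfaces in $\R^3$}. arXiv:math/0110099.
\bibitem{PR} J. P\'erez, A. Ros: {\em The space of properly embedded minimal surfaces with finite total curvature}. Indiana Univ. Math. J. 45 (1996).
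\bibitem{R1} T. Raujouan: {\em On Delaunay ends in the DPW method}. arXiv:1710.00768.
\bibitem{R2} T. Raujouan: {\em Constant mean curvature $n$-noids in hyperbolic space}. arXiv:1905.09096.
\bibitem{To} J.-C. Tougeron: {\em Id\'eaux de fonctions diff\'erentiables}. Springer (1972).
\bibitem{T0} M. Traizet: {\em Construction of constant mean curvature $n$-noids using the DPW method}. arXiv:1709.00924.
\bibitem{T} M. Traizet: {\em Gluing Delaunay ends to minimal $n$-noids using the DPW method}. arXiv:1710.09261.
\bibitem{UY} M. Umehara, K. Yamada: {\em A parametrization of the Weierstrass formulae and perturbation of complete minimal surfaces in $\R^3$ into the hyperbolic 3-space}. J. Reine Angew. Math. 432 (1992).
\end{thebibliography}
\end{document}
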